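\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\F{\mathbb F}
\def\A{\mathcal A}
\def\E{\mathcal E}
\def\Per{\operatorname{Per}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Periodic representations in algebraic bases: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of V\'avra's theorem that, for every algebraic base $\beta$, one finite set of integer digits suffices to represent all elements of $\Q(\beta)$ in an eventually periodic way. The proof uses only linear dependence over $\Q$ and division of series modulo a prime.

It also provides an explicit alphabet: the digits can be bounded by half the sum of the absolute values of the coefficients of the minimal polynomial of $\beta$.
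\end{abstract}
\maketitle

\section{Introduction}
Baker, Mas\'akov\'a, Pelantov\'a and V\'avra \cite{BMPV} asked which algebraic numbers $\beta$ with $|\beta|>1$ possess a finite digit set $\A$ such that every $x\in\Q(\beta)$ is the sum of a series
\[
x=\sum_{i=-L}^{+\infty}a_i\beta^{-i}
\]
whose digits $a_i\in\A$ form an eventually periodic sequence. Pisot numbers do, by Schmidt's theorem on greedy expansions \cite{Schmidt}.

Further classes of such bases were found in \cite{BMPV} by means of parallel addition \cite{FPS}. Kala and V\'avra \cite{KV} extended this approach to all bases with no conjugate of modulus one, and the size of the resulting alphabets was examined in \cite{DVG}. For the remaining bases, \cite{KV} gives a common alphabet for the numbers $1/n$. Finally, V\'avra \cite{Vavra} showed that every algebraic base has the property. His proof, the only one of the general statement known to us, takes place in a product of archimedean and non-archimedean completions of $\Q(\beta)$. It builds a covering in the manner of Thurston, moves the digits into $\Q(\beta)$ by weak approximation, bounds an orbit at every place, and passes to integer digits by a lemma of \cite{BMPV}.

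In this paper we prove V\'avra's theorem by a direct computation with coefficients. We first write $x$ as a finite sum of powers of $\beta$ with small \emph{rational} coefficients. We then make the coefficients integral by subtracting an eventually periodic representation of zero. Neither the conjugates of $\beta$ nor the places of $\Q(\beta)$ appear, so Salem numbers and algebraic non-integers need no special treatment. No result of the papers above is used.

Some ingredients have predecessors. Relations among the powers of $\beta^k$ were used in \cite[Proposition~5.1]{FPS} to find one in which a single coefficient outweighs all the others together. This is impossible when a conjugate lies on the unit circle. The new step here, Lemma~\ref{lem:small}, is to average many such relations instead. Lemma~\ref{lem:div} is a variant, with a shorter proof, of the generalized Fermat theorem \cite[Theorem~3.4]{KV}. The idea of bounding digits by reducing a cofactor of the minimal polynomial modulo the denominator occurs in \cite[Lemma~4.2]{KV}, and a similar device is familiar from the coding of toral automorphisms, see for instance \cite{LS}.

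\section{Definitions and main results}
Throughout, $\beta\in\C$ is an algebraic number of degree $d$ with $|\beta|>1$. For a finite set $\A\subset\Z$ we put
\[
\Per_\A(\beta)=\Big\{\sum_{i=-L}^{+\infty}a_i\beta^{-i} : L\in\Z,\ a_i\in\A,\ (a_i)_{i\geq -L}\text{ eventually periodic}\Big\}.
\]
It is convenient to work with $\theta=\beta^{-1}$. Let $f\in\Z[t]$ be the minimal polynomial of $\theta$, normalized so that $f(0)>0$ and its coefficients have greatest common divisor $1$. Up to sign, it is the minimal polynomial of $\beta$ read backwards. The \emph{length} $\ell(G)$ of a polynomial $G$ is the sum of the absolute values of its coefficients.

The following is \cite[Theorem~2.1]{Vavra}, with the alphabet made explicit.

\begin{theorem}\label{thm:main}
Let $\beta\in\C$ be algebraic with $|\beta|>1$, and let $\A=\{a\in\Z : |a|\leq \ell(f)/2\}$. Then $\Per_\A(\beta)=\Q(\beta)$.
\end{theorem}

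The construction in \cite{Vavra} has a by-product: for certain bases, small numbers can be represented using negative powers of $\beta$ only. This is the \emph{weak-greedy} property introduced in \cite{BMPV}. Our method recovers it too, with the same explicit alphabet. This supplement plays no part in the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:wg}
Let $\beta$ and $\A$ be as in Theorem~\ref{thm:main}. Suppose that $\beta$ is an algebraic integer whose conjugates other than $\beta$ and $\overline\beta$ have modulus at most $1$. Then there is $c>0$ such that every $x\in\Q(\beta)$ with $|x|<c$ equals $\sum_{i=1}^{+\infty}a_i\beta^{-i}$ for an eventually periodic sequence of digits $a_i\in\A$.
\end{theorem}

By \cite[Theorem~2.3]{Vavra}, the hypothesis on $\beta$ in Theorem~\ref{thm:wg} is also necessary.

We encode sequences of digits as formal Laurent series $F=\sum_{i\geq -L}c_it^i$ and write $\|F\|=\sup_i|c_i|$. If $\|F\|$ is finite, then $F(\theta)$ converges absolutely, and for every polynomial $G$ we have
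\begin{equation}\label{eq:norm}
\|GF\|\leq\ell(G)\,\|F\|\qquad\text{and}\qquad (GF)(\theta)=G(\theta)F(\theta).
\end{equation}
Let $\E$ be the set of Laurent series whose coefficients are integers and form an eventually periodic sequence. It contains $\Z[t,t^{-1}]$ and is closed under sums, differences and shifts, hence also under multiplication by $f$.

\section{Proofs of the main results}
Theorem~\ref{thm:main} rests on two lemmas, one for each step described in the introduction.

\begin{lemma}\label{lem:small}
For every $x\in\Q(\beta)$ there is $P\in\Q[t,t^{-1}]$ with $P(\theta)=x$ and $\|P\|<\frac12$.
\end{lemma}
\begin{proof}
Since $\Q(\beta)=\Q[\theta]$ has dimension $d$ over $\Q$, for each $k\geq1$ there is a nontrivial relation $\sum_{i=0}^d c_i\theta^{ik}=0$ with $c_i\in\Q$. Choose $j$ with $|c_j|$ maximal and divide the relation by $c_j\theta^{jk}$. This gives
\[
R_k(\theta)=1,\qquad\text{where}\quad R_k=-\sum_{i\neq j}\frac{c_i}{c_j}\,t^{(i-j)k}.
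\]
Here $\|R_k\|\leq1$, and every exponent $n$ occurring in $R_k$ satisfies $k\leq|n|\leq dk$. Thus no two of the $R_k$ with $k=d+1,(d+1)^2,\dots,(d+1)^N$ share an exponent. Their arithmetic mean $R$ therefore satisfies $R(\theta)=1$ and $\|R\|\leq1/N$.

Write $x=G(\theta)$ with $G\in\Q[t]$ and take $N>2\ell(G)$. By \eqref{eq:norm}, $P=GR$ is as required.
\end{proof}

\begin{lemma}\label{lem:div}
For every integer $q\geq1$ we have $\E=f\E+q\E$.
\end{lemma}
\begin{proof}
The inclusion $\supseteq$ and the case $q=1$ are clear. If the claim holds for $q$ and $q'$, then $\E=f\E+q(f\E+q'\E)\subseteq f\E+qq'\E$. So we may assume that $q$ is prime.

Let $F\in\E$ have eventual period $r$, and denote reduction modulo $q$ by a bar. By the normalization of $f$ we have $\bar f\neq0$, so we can form $U=\bar F/\bar f$ in the field $\F_q((t))$. The product of $U$ and the nonzero polynomial $(1-t^r)\bar f$ is $(1-t^r)\bar F$, which has finitely many terms. Hence the coefficients of $U$ eventually obey a linear recurrence. As $\F_q$ is finite, they are eventually periodic. Lifting them to $\{0,\dots,q-1\}$ gives $V\in\E$ such that all coefficients of $F-fV\in\E$ are divisible by $q$. Thus $F-fV\in q\E$.
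\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Summing a geometric series shows that $\Per_\A(\beta)\subseteq\Q(\beta)$.

Conversely, let $x\in\Q(\beta)$. Take $P$ from Lemma~\ref{lem:small}, and let $q\geq1$ be a common denominator of its coefficients. By Lemma~\ref{lem:div} there is $V\in\E$ with
\begin{equation}\label{eq:cong}
fV\equiv qP\pmod q.
\end{equation}
Replace each coefficient of $V$ by its residue modulo $q$ in $(-q/2,q/2]$. This preserves both \eqref{eq:cong} and eventual periodicity. Consequently, the coefficients of
\begin{equation}\label{eq:digits}
\sum_i a_it^i:=P-\frac{fV}{q}
\end{equation}
are integers and form an eventually periodic sequence. From \eqref{eq:norm} and $f(\theta)=0$ we obtain
\[
\sum_i a_i\beta^{-i}=P(\theta)=x\qquad\text{and}\qquad |a_i|<\frac12+\frac{\ell(f)}2.
\]
Since $2|a_i|$ and $\ell(f)$ are integers, $2|a_i|\leq\ell(f)$, that is, $a_i\in\A$.
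\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wg}]
It is enough to find, for small $x$, a polynomial $P\in t\Q[t]$ with $P(\theta)=x$ and $\|P\|<\frac12$. Indeed, run the preceding proof with this $P$. If the reduced series $V$ is nonzero, then its lowest term is nonzero modulo $q$. It is also the lowest term of $fV$, because $f(0)=1$ for an algebraic integer $\beta$. By \eqref{eq:cong} its exponent is positive, so only positive exponents occur in \eqref{eq:digits}.

Write $f=gh$, where $g$ is the minimal polynomial of $\theta$ over $\R$. By hypothesis, every root $\alpha$ of $h$ has $|\alpha|\geq1$. Hence the Ces\`aro mean $R=\frac1N\sum_{j=1}^N(t/\alpha)^j$ satisfies $R(\alpha)=1$ and $\|R\|\leq1/N$. Any $F\in t\C[t]$ is then within distance $\ell(F)/N$ of $F(1-R)\in(t-\alpha)\,t\C[t]$. So multiplication by $t-\alpha$ is a continuous map of the normed space $t\C[t]$ to itself with dense image. By composition, the same holds for multiplication by $h$. Taking real parts and approximating coefficients by rationals, we see that $h\,t\Q[t]$ is dense in $t\R[t]$. It follows that $f\,t\Q[t]$ is dense in $g\,t\R[t]$.

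The powers $\theta^j$ with $1\leq j\leq\deg g$ form a basis of $\R[\theta]$ over $\R$. Hence there is $C>0$ such that each $x\in\Q(\beta)$ equals $S(\theta)$ for some $S\in t\R[t]$ with $\|S\|\leq C|x|$. Suppose that $|x|<c:=1/(2C)$, and choose $G\in t\Q[t]$ with $G(\theta)=x$. The polynomial $G-S$ vanishes at $0$ and at $\theta$, so it lies in $g\,t\R[t]$. Pick $H\in t\Q[t]$ with $\|G-S-fH\|<\frac12-\|S\|$. Then $P=G-fH$ is as required.
\end{proof}

\section{Comments}
We end with a few remarks on the alphabet.
\begin{enumerate}
\item For the Salem root of $x^4-x^3-x^2-x+1$ we have $\ell(f)=5$, so Theorem~\ref{thm:main} gives the digits $\{-2,\dots,2\}$. This case is reported in \cite[Section~4]{Vavra} as a then unpublished result of \v S\'ima and Savick\'y.
\item The proof of Theorem~\ref{thm:main} uses only that $f\in\Z[t]$ vanishes at $\theta$ and that its coefficients have greatest common divisor $1$. Any shorter polynomial with these properties may be used instead. For example, the digits $\{-1,0,1\}$ suffice whenever $\beta$ is a root of a trinomial with coefficients $\pm1$.
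\item The bound on the digits is attained for some bases. For an even integer $\beta=2M$ the theorem gives $\{-M,\dots,M\}$. With digits of modulus at most $M-1$, every represented number lies within $(M-1)/(2M-1)<\frac12$ of an integer, so $\frac12$ has no representation.
\item We do not claim that $\A$ is minimal for every $\beta$. Deciding whether a prescribed alphabet suffices is a separate problem. It is the subject of \cite[Theorem~2.5]{Vavra} and is not treated here.
\end{enumerate}

\begin{thebibliography}{9}

\bibitem{BMPV}
S.~Baker, Z.~Mas\'akov\'a, E.~Pelantov\'a and T.~V\'avra, \emph{On periodic representations in non-Pisot bases}, Monatsh. Math. \textbf{184} (2017), 1--19; arXiv:1604.03354.

\bibitem{DVG}
D.~Dutykh and J.-L.~Verger-Gaugry, \emph{Alphabets, rewriting trails and periodic representations in algebraic bases}, Res. Number Theory \textbf{7} (2021); arXiv:2012.15135.

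\bibitem{FPS}
Ch.~Frougny, E.~Pelantov\'a and M.~Svobodov\'a, \emph{Parallel addition in non-standard numeration systems}, Theoret. Comput. Sci. \textbf{412} (2011), 5714--5727; arXiv:1102.5683.

\bibitem{KV}
V.~Kala and T.~V\'avra, \emph{Periodic representations in algebraic bases}, Monatsh. Math. \textbf{188} (2019), 109--119; statements numbered as in arXiv:1709.04143.

\bibitem{LS}
E.~Lindenstrauss and K.~Schmidt, \emph{Symbolic representations of nonexpansive group automorphisms}, Israel J. Math. \textbf{149} (2005), 227--266.

\bibitem{Schmidt}
K.~Schmidt, \emph{On periodic expansions of Pisot numbers and Salem numbers}, Bull. London Math. Soc. \textbf{12} (1980), 269--278.

\bibitem{Vavra}
T.~V\'avra, \emph{Periodic representations in Salem bases}, Israel J. Math. \textbf{242} (2021), 83--95; statements numbered as in arXiv:1812.08228.

\end{thebibliography}
\end{document}
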